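\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\e{{\rm e}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\pr{\noindent{\it Proof. }}

\begin{document}

\title{A short proof of a uniqueness theorem of Sauer and Schweizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sauer and Schweizer found all entire functions $f$ with $f=a\Rightarrow f'=a$
and $f'=b\Rightarrow f=b$, where $a$ and $b$ are distinct and nonzero. We give
a short proof of their theorem. It rests on a linear differential equation of
order three with constant coefficients and needs no number theory.
\end{abstract}

\section{Introduction}

For entire functions $f$, $g$ and a value $a\in\C$ we write
$f=a\Rightarrow g=a$ if every $a$-point of $f$ is an $a$-point of $g$. If the
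converse holds as well, $f$ and $g$ are said to share $a$. Multiplicities are
ignored in both notions.

For $g=f'$ the classical result is due to Mues and Steinmetz.

\medskip\noindent
{\bf Theorem A.} \cite[Satz 1]{MuSt} {\it A nonconstant entire function $f$
that shares two distinct finite values with $f'$ satisfies $f\equiv f'$.}

\medskip
L\"u, Xu and Yi showed that for nonzero values one of the four implications
in the hypothesis can be dropped.

\medskip\noindent
{\bf Theorem B.} \cite[Theorem 1.1]{LuXuYi} {\it Suppose that
$a,b\in\C\setminus\{0\}$ are distinct and that the nonconstant entire function
$f$ shares $a$ with $f'$. If in addition $f'=b\Rightarrow f=b$, then
$f\equiv f'$.}

\medskip
They asked for the effect of also dropping $f'=a\Rightarrow f=a$
\cite[Question 2]{LuXuYi}. The complete answer, found by Sauer and Schweizer
\cite[Theorem 1.1]{SaSc}, is the theorem that we prove here. For a version
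with higher derivatives see \cite{XuMaMa}.

\begin{theo}\label{main} {\rm (Sauer and Schweizer)}\\
Let $a,b\in\C\setminus\{0\}$ be distinct. A nonconstant entire function $f$
satisfies
$$f=a\Rightarrow f'=a\qquad\text{and}\qquad f'=b\Rightarrow f=b$$
if and only if one of the following holds:
\begin{itemize}
\item[(i)] $f(z)=az+C$ with $C\in\C$;
\item[(ii)] $f(z)=C\e^z$ with $C\neq0$;
\item[(iii)] $f(z)=C\e^{\frac{b}{b-a}z}+a$ with $C\neq0$;
\item[(iv)] $b=-a/8$ and $f(z)=6aC\e^{z/6}(C\e^{z/6}-1)+a$ with $C\neq0$.
\end{itemize}
Only (i) contains polynomials. In case (iii) the function $f$ omits $a$ and
shares $b$ with $f'$.
\end{theo}

We keep the outline of \cite{SaSc}. There one first shows that $f$ has order
at most one and satisfies $f''(f'-f)=c(f-a)(f'-b)$ with a constant $c$. For
$c\neq0$ one then proves that $f$ is periodic, writes it as a polynomial in
$\e^{\lambda z}$, and bounds the degree. The difficulty is that the
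differential equation is singular where $f'=f$, so that initial values at such
a point need not determine the solution. In \cite{SaSc} this is overcome by
studying the recursion for all Taylor coefficients, which leads to three
Diophantine equations, one of them of Pell type. That proof also uses
Ostrowski's description of Julia exceptional functions, several counting
estimates, and a case distinction on the multiplicities of the $b$-points of
$f'$.

All of this can be avoided by looking at a single further derivative. At the
$a$-points of $f$ the second derivative takes at most two values, and it turns
out to determine the third. Since two points lie on a line, one linear relation
between $f'$, $f''$ and $f'''$ holds at every $a$-point. This gives a linear
differential equation of order three with constant coefficients
(Theorem \ref{linear}). Such an equation has no singular points, so
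periodicity follows from the pigeonhole principle. It also shows that $f-a$
has at most three Fourier terms and that $f''$ has at most one zero modulo
periods. Three short calculations then finish the proof.

Section \ref{sectionorder} and Proposition \ref{nonlinear} are known from
\cite{LiYi}, \cite{LuXuYi} and \cite{SaSc}. We include their proofs, so that
no result on shared values has to be quoted. Apart from textbook function
theory we use only the following three general theorems, all of which are also
used in \cite{SaSc}. Here $h^\#=|h'|/(1+|h|^2)$, and $m(r,h)$ is Nevanlinna's
proximity function.

\medskip\noindent
{\bf Theorem C.} (Pang and Zalcman, a special case of \cite[Lemma 2]{PaZa})
{\it Let $\cal H$ be a family of holomorphic functions on the unit disk such
that $|h'|\leq1$ at all zeros of each $h\in\cal H$. If $\cal H$ is not normal,
there are $h_n\in\cal H$, points $z_n$ in a compact subset of the disk and
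positive numbers $\rho_n\to0$ such that $h_n(z_n+\rho_n\zeta)/\rho_n$
converges locally uniformly on $\C$ to a nonconstant entire function $G$ with
$G^\#\leq G^\#(0)=2$.}

\medskip\noindent
{\bf Theorem D.} (Clunie and Hayman \cite{ClHa}) {\it An entire function $h$
for which $h^\#$ is bounded has order at most one.}

\medskip\noindent
{\bf Theorem E.} (Ngoan and Ostrovskii, see \cite[Theorem 3.5.1]{ChYe})
{\it If $h\not\equiv0$ is entire of order at most one, then
$m(r,h'/h)=o(\log r)$ as $r\to\infty$. Consequently
$m(r,h^{(k)}/h)=o(\log r)$ for every $k\geq1$.}

\section{A bound for the order}\label{sectionorder}

Throughout the paper we put
$$F=\frac{f-a}{a}\qquad\text{and}\qquad q=\frac ba\notin\{0,1\}.$$
The two implications in Theorem \ref{main} then become
\begin{equation}\label{P}
F=0\Rightarrow F'=1\qquad\text{and}\qquad F'=q\Rightarrow F=q-1. \tag{P}
\end{equation}
From now on $F$ is a nonconstant entire function satisfying \eqref{P}. Note
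that $F'\not\equiv q$, by the second implication.

The following well known fact will be needed twice.

\begin{lemma}\label{zeros}
If $h$ is a transcendental entire function of order at most one, then
$h(h'-q)$ has infinitely many zeros.
\end{lemma}

\pr If $h$ has only finitely many zeros, then $h=p\e^{\mu z}$ with a
polynomial $p\not\equiv0$ and $\mu\neq0$, by Hadamard's factorization theorem.
So $h'$ is transcendental with finitely many zeros, and by Picard's theorem it
takes the value $q\neq0$ infinitely often. $\square$

\medskip
The next proof is the normality argument of Li and Yi \cite[Theorem 3]{LiYi};
see also \cite[Section 2]{SaSc}.

\begin{prop}\label{order}
The order of $F$ is at most one.
\end{prop}

\pr If the translates $F(z+w)$, $w\in\C$, form a normal family on the unit
disk, then $F^\#$ is bounded by Marty's criterion, and Theorem D applies.
Suppose they do not. Theorem C gives $w_n\in\C$ and $\rho_n\to0$ with
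$$G_n(\zeta):=\frac{F(w_n+\rho_n\zeta)}{\rho_n}\to G(\zeta),\qquad
G^\#\leq G^\#(0)=2,$$
and $G$ has order at most one by Theorem D. From \eqref{P} we have
$$G_n=0\Rightarrow G_n'=1\qquad\text{and}\qquad
G_n'=q\Rightarrow G_n=\frac{q-1}{\rho_n}.$$
By Hurwitz's theorem the first implication yields $G=0\Rightarrow G'=1$. In
particular $G'$ is not constant, for otherwise $G$ would have a zero, whence
$G'\equiv1$ and $G^\#(0)\leq1$. Since $(q-1)/\rho_n\to\infty$, the second
implication shows that on each compact set $G_n'$ omits $q$ for large $n$. By
Hurwitz's theorem again, $G'$ omits $q$.

Thus $G'-q=C\e^{\mu\zeta}$ with $C\mu\neq0$. So $G$ is transcendental and
$$G=q\zeta+K+\frac{G'-q}{\mu}$$
with a constant $K$. Every zero of $G$ therefore solves
$q\zeta+K+(1-q)/\mu=0$. Hence $G(G'-q)$ has at most one zero, contrary to
Lemma \ref{zeros}. $\square$

\section{Two differential equations}

Both equations come from Theorem E and the fact that an entire function $g$
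with $m(r,g)=o(\log r)$ is constant. The first one is
\cite[Theorem 3.5]{SaSc}, and its auxiliary function occurs already in
\cite{LuXuYi}.

\begin{prop}\label{nonlinear}
There is a constant $c$ such that
\begin{equation}\label{N}
F''(F'-F-1)=cF(F'-q). \tag{N}
\end{equation}
\end{prop}

\pr Consider
$$g=\frac{F''}{F'-q}\cdot\frac{F'-F-1}{F}
=\frac1q\,\frac{F''}{F}
+\left(\frac{q-1}{q}\,\frac{F'}{F}-1\right)\frac{F''}{F'-q}.$$
By \eqref{P} the zeros of $F$ are simple, and $(F'-F-1)/F$ is entire and
vanishes at the zeros of $F'-q$. There $F''/(F'-q)$ has only simple poles, so
$g$ is entire. The expression on the right and Theorem E give
$m(r,g)=o(\log r)$. $\square$

\medskip
If $c=0$, then $F''\equiv0$ or $F'\equiv F+1$. In the first case $F$ is linear
and has a zero, so $F'\equiv1$ and we obtain (i). In the second case
$f'\equiv f$, which is (ii). {\it From now on we assume $c\neq0$.}

Differentiating \eqref{N} gives
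\begin{equation}\label{Nprime}
F'''(F'-F-1)+F''(F''-F')=c\big(F'(F'-q)+FF''\big).
\end{equation}

We come to the key step. Dividing by $F$ a differential polynomial that
vanishes at the zeros of $F$ is a familiar device. Second order instances can
be found in \cite{MaSaPr} and, for an exceptional case of the present problem,
in the proof of \cite[Theorem 4.3]{SaSc}. The point here is that in order
three it works without exceptions.

\begin{theo}\label{linear}
There are constants $\alpha$, $\beta$, $\gamma$ such that
\begin{equation}\label{L}
F'''=\alpha F''+\beta F'+\gamma F. \tag{L}
\end{equation}
\end{theo}

\pr Let $z_0$ be a zero of $F$, so that $F'(z_0)=1$, and put $u=F''(z_0)$ and
$v=F'''(z_0)$. Evaluating \eqref{Nprime} and its derivative at $z_0$ we get
\begin{align}
u(u-1)&=c(1-q),\label{u}\\
(3u-2)v&=u\big(u+c(3-q)\big).\label{v}
\end{align}
If $u=2/3$, these equations say that $c(1-q)=-2/9$ and $c(3-q)=-2/3$. Then
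$2cq=c(3-q)-3c(1-q)=0$, which is false. So $u\neq2/3$, and \eqref{v}
determines $v$ in terms of $u$.

By \eqref{u} there are at most two possibilities for $u$. Hence we can choose
$\alpha$ and $\beta$ such that $v=\alpha u+\beta$ at every zero of $F$. (If
$F$ has no zeros, any choice will do.) As these zeros are simple,
$$\gamma:=\frac{F'''-\alpha F''-\beta F'}{F}$$
is entire. By Theorem E we have $m(r,\gamma)=o(\log r)$, so $\gamma$ is
constant. $\square$

\section{Periodicity}

Write $J(z)=(F(z),F'(z),F''(z))$. If $J(z_1)=J(z_2)$, then $F(z+z_1)$ and
$F(z+z_2)$ solve \eqref{L} with the same initial values and so coincide. Thus
\begin{equation}\label{J}
J(z_1)=J(z_2)\quad\Longrightarrow\quad F(z+z_1-z_2)\equiv F(z).
\end{equation}
This takes the place of the comparison of whole Taylor series in \cite{SaSc}.

\begin{prop}\label{periodic}
\begin{itemize}
\item[(a)] $F$ is transcendental and periodic.
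\item[(b)] At every zero of $F''$ we have $F=q-1$ and $F'=q$. Any two zeros of
$F''$ differ by a period of $F$.
\end{itemize}
\end{prop}

\pr (a) If $F$ were a polynomial of degree $n\geq1$, the right side of
\eqref{N} would have degree $2n-1$ and the left side smaller degree. So $F$ is
transcendental, and by Lemma \ref{zeros} the function $F(F'-q)$ has infinitely
many zeros. At each of them $(F,F')$ equals $(0,1)$ or $(q-1,q)$. In both
cases $F'-F-1=0$, so \eqref{Nprime} becomes a monic quadratic equation for
$F''$. Hence $J$ takes at most four values on this infinite set, and \eqref{J}
provides a nonzero period.

(b) Let $F''(z_0)=0$. Then $F(z_0)\neq0$ by \eqref{u}, because $c(1-q)\neq0$.
So \eqref{N} gives $F'(z_0)=q$, and $J(z_0)=(q-1,q,0)$ by \eqref{P}. Now apply
\eqref{J}. $\square$

\section{The end of the proof}

The periods of a nonconstant periodic entire function form a cyclic group. Let
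$T$ be a generator of this group for $F$, and put
$$\lambda=\frac{2\pi i}{T},\qquad t=\e^{\lambda z}.$$
Then $F=\sum_{n\in\Z}c_nt^n$ is a Laurent series converging for all $t\neq0$,
and differentiation with respect to $z$ multiplies $c_n$ by $n\lambda$. Primes
continue to denote derivatives with respect to $z$.

\begin{lemma}\label{shape}
After replacing $T$ by $-T$ if necessary, we have
$$F''=Bt^j(t-r)^k\qquad\text{and}\qquad F=c_jt^j+\dots+c_{j+k}t^{j+k}$$
with $B,r\neq0$ and integers $j\geq1$ and $0\leq k\leq2$. If $k\geq1$, then
$j=1$.
\end{lemma}

\pr By \eqref{L}, $c_n\neq0$ is only possible if $n\lambda$ is a root of
$X^3-\alpha X^2-\beta X-\gamma$. So $F''$ is a nonzero Laurent polynomial in
$t$ with at most three terms, none of them constant. By Proposition
\ref{periodic} (b) it vanishes for at most one $t\neq0$. Hence
$F''=Bt^j(t-r)^k$ with $B,r\neq0$, $j\in\Z$ and $k\geq0$. In this product each
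of the powers $t^j,\dots,t^{j+k}$ has a nonzero coefficient. It follows that
$k\leq2$ and that the consecutive exponents $j,\dots,j+k$ are all positive or
all negative. Changing the sign of $T$ replaces $t$ by $1/t$, so we may assume
$j\geq1$.

Now $F=c_0+c_jt^j+\dots+c_{j+k}t^{j+k}$, where $c_j,\dots,c_{j+k}$ are
nonzero. We rewrite \eqref{N} as
\begin{equation}\label{split}
F''-cqF=F''(F'-F)-cFF'
\end{equation}
and read it as an identity between polynomials in $t$. The constant terms give
$cqc_0=0$, so $c_0=0$. Therefore the right side of \eqref{split} is divisible
by $t^{2j}$. If $k\geq1$ and $j\geq2$, then $j+1<2j$, and the coefficients of
$t^j$ and $t^{j+1}$ on the left give
$$j^2\lambda^2=cq=(j+1)^2\lambda^2,$$
which is impossible. $\square$

\medskip
It remains to go through the three values of $k$. The calculations for $k=1$
and $k=2$ are essentially those of
\cite[Proposition 6.6 and Lemma 6.5]{SaSc}.

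\medskip\noindent
{\it Proof of Theorem \ref{main}.} We have seen that $c=0$ leads to (i) or
(ii). So let $c\neq0$, and let $k$ be as in Lemma \ref{shape}.

\smallskip
{\it The case $k=0$.} Here $F=c_j\e^{\mu z}$ with $\mu=j\lambda\neq0$. The
function $F'=\mu F$ takes the value $q$, and at such a point $F=q-1$. Hence
$\mu=q/(q-1)=b/(b-a)$, which is (iii).

\smallskip
{\it The case $k=1$.} Here $F=c_1t+c_2t^2$. With $C=-c_2/c_1$, $s=Ct$ and
$A=c_1^2/c_2$ we have
$$F=As(s-1),\qquad F'=\lambda As(2s-1),\qquad F''=\lambda^2As(4s-1).$$
At $s=1$ condition \eqref{P} gives $\lambda A=1$. At $s=1/4$ Proposition
\ref{periodic} (b) gives $q=F'=-1/8$ and $-3A/16=F=q-1=-9/8$. So $A=6$ and
$\lambda=1/6$, which is (iv).

\smallskip
{\it The case $k=2$.} With $s=t/r$ we have $F''=Br^3(s^3-2s^2+s)$, and so
$$F=\frac{Br^3}{\lambda^2}\left(\frac{s^3}{9}-\frac{s^2}{2}+s\right)=AsQ(s),
\qquad Q(s)=2s^2-9s+18,$$
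with a constant $A\neq0$. Then
$$F'=\lambda A(6s^3-18s^2+18s)
=\lambda A\left(\Big(3s+\frac92\Big)Q(s)+\frac92(s-18)\right).$$
The polynomial $Q$ has two distinct nonzero roots. Both give zeros of $F$, and
by the last formula $F'$ takes different values at them. This contradicts
\eqref{P}.

\smallskip
Conversely, the functions in (i) and (ii) clearly satisfy both implications.
In case (iii) the function $F$ has no zeros and $F'=\frac{q}{q-1}F$, so $f$
omits $a$ and shares $b$ with $f'$. In case (iv) we have $F=6s(s-1)$ and
$F'+\frac18=2(s-\frac14)^2$ with $s=C\e^{z/6}$. Thus $F=0$ forces $s=1$ and
$F'=1$, while $F'=-1/8$ forces $s=1/4$ and $F=-9/8$. Finally, the functions in
(ii), (iii) and (iv) are transcendental. $\square$

\begin{thebibliography}{XuMaMa}

\bibitem[ChYe]{ChYe} W.~Cherry and Z.~Ye, {\it Nevanlinna's Theory of Value
Distribution}, Springer, Berlin, 2001.

\bibitem[ClHa]{ClHa} J.~Clunie and W.~K.~Hayman, The spherical derivative of
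integral and meromorphic functions, {\it Comment. Math. Helv.} 40 (1966),
117--148.

\bibitem[LiYi]{LiYi} J.~Li and H.~Yi, Normal families and uniqueness of entire
functions and their derivatives, {\it Arch. Math.} 87 (2006), 52--59.

\bibitem[L\"uXuYi]{LuXuYi} F.~L\"u, J.~Xu and H.~Yi, Uniqueness theorems and
normal families of entire functions and their derivatives, {\it Ann. Polon.
Math.} 95 (2009), 67--75.

\bibitem[MaSaPr]{MaSaPr} S.~Majumder, N.~Sarkar and D.~Pramanik, Partial
sharing and cross sharing of entire function with its derivative,
arXiv:2509.20273.

\bibitem[MuSt]{MuSt} E.~Mues and N.~Steinmetz, Meromorphe Funktionen, die mit
ihrer Ableitung Werte teilen, {\it Manuscripta Math.} 29 (1979), 195--206.

\bibitem[PaZa]{PaZa} X.~Pang and L.~Zalcman, Normal families and shared
values, {\it Bull. London Math. Soc.} 32 (2000), 325--331.

\bibitem[SaSc]{SaSc} A.~Sauer and A.~Schweizer, A uniqueness problem
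concerning entire functions and their derivatives, arXiv:2208.11341.
(Statement numbers refer to the arXiv version.)

\bibitem[XuMaMa]{XuMaMa} J.~Xu, S.~Majumder and L.~Mahato, Relationship
between the value-sharing behavior of an entire function and its derivative,
and the analytic structure of a nonlinear differential equation,
arXiv:2512.08001.

\end{thebibliography}

\end{document}
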